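\documentclass[11pt]{article}
\usepackage{amssymb,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{defn}[thm]{Definition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\newtheorem{assumption}[thm]{Assumption}
\numberwithin{equation}{section}

\newcommand{\pf}{\noindent{\bf Proof.} }
\newcommand{\qed}{{\hfill$\Box$\bigskip}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\bL}{\mathbb{L}}
\newcommand{\bD}{\mathbb{D}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}

\begin{document}

\title{\bf The $L^2$-theory of SPDEs driven by L\'evy processes
via a single contraction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
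We give an elementary proof of the theorem of Chen and Kim on divergence
form SPDEs with bounded measurable random coefficients and L\'evy noise of
gradient type. Existence, uniqueness and the norm estimate all come from one
contraction, each step of which solves uncoupled scalar linear equations.
The only tools from stochastic analysis are the isometry for real stochastic
integrals and Doob's $L^2$ inequality.
\end{abstract}

\section{Introduction}

This article concerns the equation
\begin{equation}\label{eq}
du=\Big(\frac{\partial}{\partial x^i}\big(a^{ij}u_{x^j}+\bar b^iu\big)
+b^iu_{x^i}+cu+f\Big)dt+\big(\sigma^{ik}u_{x^i}+\mu^ku+g^k\big)dZ^k_t
\end{equation}
on $[0,T]\times\bR^d$, where $Z^1,Z^2,\dots$ are independent square
integrable L\'evy processes. The coefficients may depend on $(\omega,t,x)$
and have no regularity beyond measurability. Chen and Kim
\cite[Theorem 2.11]{CK} proved that, under boundedness and stochastic
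parabolicity, \eqref{eq} has exactly one solution that is square integrable
in $H^1$ and c\`adl\`ag in $L^2$, and they bounded it in terms of the data.
Our purpose is to give a simpler proof of that theorem.

For Wiener noise the result belongs to the variational theory of Pardoux
\cite{Pa} and Krylov and Rozovskii \cite{KR}. For noise with jumps, see
\cite{Gy,BLZ} and, more recently, \cite{BGV}. The proofs known to us have
three parts. One first establishes It\^o's formula for $\|u(t)\|_{L^2}^2$
when the drift lies only in $H^{-1}$, as in \cite{GK}, or by the shorter
Hilbert space argument of \cite{Kr13,BGV}. One then derives a priori
estimates, using the Burkholder--Davis--Gundy and Gronwall inequalities.
Finally one constructs a solution, either as a weak limit of Galerkin
approximations or by the method of continuity. The proof in \cite{CK} takes
the second route and starts it from a solvability theorem in \cite{Kr99}.

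We need none of these parts. Write $Lu$ and $\Lambda^ku$ for the terms of
\eqref{eq} that contain $u$. Let $J$ be a substitute for $1-\Delta$ that has
a basis of eigenfunctions, and let $N$ be a large constant. Given $v$, we
solve
\[
du=\big(Lv+f+NJ(v-u)\big)dt+(\Lambda^kv+g^k)\,dZ^k_t .
\]
In the eigenbasis this is a list of scalar equations with explicit
solutions. Stochastic parabolicity makes $v\mapsto u$ a contraction on the
whole interval $[0,T]$, and the fixed point solves \eqref{eq}.

The ingredients have predecessors. The iteration is a stochastic form of
Zarantonello's contractive averaging \cite{Za}, which was developed for
deterministic evolution problems by Gajewski and Gr\"oger \cite{GG,Ga}. The
closest stochastic works we know are the following two. Agresti
\cite[Appendix A]{Ag} proves Meyers-type $L^p(L^q)$ estimates by treating
Wiener transport noise as a perturbation of additive noise. Barbu and
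R\"ockner \cite{BR} add and subtract the Riesz map in a splitting scheme for
the noise $X\,dW$, and show that it converges to a solution already known to
exist. Bounding a stochastic convolution by eigenfunction expansion,
integration by parts and Doob's inequality is also a known device; see
\cite[Section 3]{LM}, where it is credited to \cite{Ch}. What we add is that
these ideas combine into a complete proof of the $L^2$-theory, including the
path regularity. No result of the papers just cited is used.

The main result, Theorem \ref{main}, is stated and proved in Section
\ref{s2}. Section \ref{s3} shows that the same contraction solves nonlinear
equations.

We write $u_{x^i}=\partial u/\partial x^i$ and $Du$ for the gradient.
Repeated indices $i,j\in\{1,\dots,d\}$ and $k\ge1$ are summed; no other
index is. Functions are real valued, and $(\cdot,\cdot)$ denotes both the
inner product of $L^2=L^2(\bR^d)$ and the pairing of $H^{-1}$ with $H^1$.
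The dimension $d$ is fixed, and constants may depend on it (see Remark
\ref{dim}).

\section{Main results}\label{s2}

Fix a complete probability space $(\Omega,\cF,P)$ with a filtration
$(\cF_t)$ satisfying the usual conditions, and denote the predictable
$\sigma$-field by $\cP$. Let $Z^1,Z^2,\dots$ be independent real L\'evy
processes relative to $(\cF_t)$. Let $\beta_k$ be the coefficient of the
Brownian part of $Z^k$ and $\nu_k$ its L\'evy measure. The hypotheses are
those of \cite{CK}.

\begin{assumption}\label{A}
{\rm (i)} $\rho_k:=\beta_k^2+\int_\bR z^2\,\nu_k(dz)<\infty$ for every $k$.

{\rm (ii)} The functions $a^{ij},\bar b^i,b^i,c,\sigma^{ik},\mu^k$ are
$\cP\otimes\cB(\bR^d)$-measurable.

{\rm (iii)} There are $\delta,K>0$ such that, for all $\omega,t,x,i,j$ and
$\xi\in\bR^d$,
\[
|a^{ij}|+|\bar b^i|+|b^i|+|c|
+\Big(\sum_k\rho_k\big(|\sigma^{ik}|^2+|\mu^k|^2\big)\Big)^{1/2}\le K,
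\]
\[
\delta|\xi|^2\le(a^{ij}-\alpha^{ij})\xi^i\xi^j\le a^{ij}\xi^i\xi^j\le K|\xi|^2,
\qquad\text{where }\ \alpha^{ij}:=\tfrac12\sum_k\rho_k\sigma^{ik}\sigma^{jk}.
\]
\end{assumption}

As in \cite{CK}, the $Z^k$ are centered, any drift being regarded as part of
the $dt$ term. An index with $\rho_k=0$ then has $Z^k=0$ and is discarded.

The space $H^1$ has norm
$\|v\|_{H^1}^2=\|v\|_{L^2}^2+\|Dv\|_{L^2}^2$, its dual is $H^{-1}$, and
$H^0=L^2$. For $r=-1,0,1$, let $\bH^r(T)$ be the $L^2$ space of
$H^r$-valued functions on $\Omega\times[0,T]$, taken with respect to the
$dP\times dt$-completion of $\cP$, and let $\bL(T)=\bH^0(T)$. The space
$\bL(T,\ell^2)$ consists of the sequences $g=(g^k)$ in $\bL(T)$ for
which\footnote{The display defining this norm in \cite{CK} has the sum
outside the square root. This is a misprint: the proofs there use the norm
given here, and the printed one is infinite for $(\mu^ku)_k$ if $\rho_k=1$,
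$\mu^k=1/k$ and $u\ne0$.}
\[
\|g\|^2_{\bL(T,\ell^2)}:=\E\int_0^T\|g(t)\|_\rho^2\,dt<\infty,
\qquad\text{where }\ \|g\|_\rho^2:=\sum_k\rho_k\|g^k\|_{L^2}^2 .
\]
Initial values are taken from $U_2:=L^2(\Omega,\cF_0;L^2)$.

\begin{remark}\label{facts}\rm
We use two standard facts (see \cite{HWY}). The $Z^k$ are martingales with
$\langle Z^k\rangle_t=\rho_kt$, and $[Z^k,Z^l]=0$ for $k\ne l$ by
independence. Hence, if the $h^k$ are real predictable processes with
$\E\int_0^T\sum_k\rho_k|h^k|^2ds<\infty$, then
$M_t=\sum_k\int_0^th^k\,dZ^k_s$ is a c\`adl\`ag martingale and
\[
\E M_t^2=\E\int_0^t\sum_k\rho_k|h^k|^2\,ds .
\]
In particular, an integrand that is predictable only up to a
$dP\times dt$-null set can be replaced by any predictable version. The
second fact is Doob's inequality: $\E\sup_{t\le T}m(t)^2\le4\,\E m(T)^2$ for
every real c\`adl\`ag martingale $m$.
\end{remark}

\begin{defn}\label{def}
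The space $\cH^1(T)$ consists of the $u\in\bH^1(T)$ that are a.s.\
c\`adl\`ag in $L^2$, have $u(0)\in U_2$, and admit $f\in\bH^{-1}(T)$ and
$g\in\bL(T,\ell^2)$ such that, for each $\phi\in C_c^\infty(\bR^d)$, a.s.\
for all $t\le T$,
\begin{equation}\label{weak}
(u(t),\phi)=(u(0),\phi)+\int_0^t(f,\phi)\,ds+\sum_k\int_0^t(g^k,\phi)\,dZ^k_s .
\end{equation}
We then write $du=f\,dt+g^kdZ^k_t$, $\bD u=f$, $\bS u=g$, and
\[
\|u\|_{\cH^1(T)}=\|u\|_{\bH^1(T)}+\|\bD u\|_{\bH^{-1}(T)}
+\|\bS u\|_{\bL(T,\ell^2)}+\|u(0)\|_{U_2}.
\]
\end{defn}

By Remark \ref{facts}, each term of \eqref{weak} depends continuously on
$\phi\in H^1$, uniformly in $t$ in probability. So \eqref{weak} holds for
all $\phi\in H^1$ as soon as it holds on a set whose span is dense in $H^1$.

We next choose coordinates. For $l=1,2,\dots$, let $V_l$ consist of the
$v\in L^2$ whose Fourier transform vanishes outside
$\{\xi:\,l\le1+|\xi|^2<l+1\}$. These sets are symmetric and partition
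$\bR^d$, so the real space $L^2$ is the orthogonal sum of the $V_l$. Take an
orthonormal basis of each $V_l$, list all the vectors as $e_1,e_2,\dots$,
and put $w_n=l$ when $e_n\in V_l$. Write
\[
v_n=(v,e_n),\qquad |v|_r^2=\sum_nw_n^r\,v_n^2\qquad(r=-1,0,1).
\]
By Plancherel's theorem, every $v\in L^2$ satisfies $|v|_0=\|v\|_{L^2}$ and
\begin{equation}\label{equiv}
|v|_1^2\le\|v\|_{H^1}^2\le|v|_1^2+|v|_0^2\le2|v|_1^2,
\end{equation}
with infinite values allowed. Thus the coordinates identify $H^1$ with a
weighted $\ell^2$ space, and the $e_n$ have dense span in $H^1$. By duality,
$(f,v)=\sum_nf_nv_n$ and
$\|f\|_{H^{-1}}\le|f|_{-1}\le\sqrt2\,\|f\|_{H^{-1}}$ for $f\in H^{-1}$ and
$v\in H^1$.

Define the bounded operator $J:H^1\to H^{-1}$ by $(Jv)_n=w_nv_n$. For
$N\ge1$, expanding the square gives
\begin{equation}\label{square}
|NJv+f|_{-1}^2=N^2|v|_1^2+2N(f,v)+|f|_{-1}^2 .
\end{equation}
On $\bH^1(T)$ we use the norm
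\[
[v]_N^2:=\E\int_0^Te^{-Nt}\big(|v(t)|_1^2+|v(t)|_0^2\big)\,dt .
\]
By \eqref{equiv} it is equivalent to the usual one, and
$\|v\|_{\bH^1(T)}\le e^{NT/2}[v]_N$.

\begin{lemma}\label{model}
Let $N\ge1$, $f\in\bH^{-1}(T)$, $g\in\bL(T,\ell^2)$ and $u_0\in U_2$. Then
\begin{equation}\label{modeleq}
du=(f-NJu)\,dt+g^kdZ^k_t,\qquad u(0)=u_0,
\end{equation}
has a unique solution $u\in\cH^1(T)$, and
\begin{equation}\label{modelest}
N[u]_N^2\le\|u_0\|_{U_2}^2
+\E\int_0^Te^{-Nt}\big(N^{-1}|f|_{-1}^2+\|g\|_\rho^2\big)\,dt .
\end{equation}
\end{lemma}

\pf {\bf Step 1: one coordinate.} Fix $n$ and put
\[
\lambda=Nw_n,\qquad m(t)=(u_0,e_n)+\sum_k\int_0^tg^k_n\,dZ^k_s,\qquad
q(t)=\E\sum_k\rho_k|g^k_n(t)|^2 .
\]
Then $m$ is a c\`adl\`ag martingale with $\E m(t)^2=\E m(0)^2+\int_0^tq\,ds$.
Tested against $e_n$, equation \eqref{modeleq} says that $y=u_n$ satisfies
\begin{equation}\label{scalar}
y=m+A,\qquad A(t)=\int_0^t(f_n-\lambda y)\,ds .
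\end{equation}
For fixed $\omega$ this is the ordinary differential equation
$A'+\lambda A=f_n-\lambda m$, $A(0)=0$. Its only solution gives the adapted
c\`adl\`ag process
\[
y(t)=m(t)+\int_0^te^{-\lambda(t-s)}\big(f_n(s)-\lambda m(s)\big)\,ds .
\]
This proves uniqueness. The formula also shows that
$\sup|y|\le2\sup|m|+(\frac1{2\lambda}\int_0^Tf_n^2\,ds)^{1/2}$, so by Doob's
inequality
\begin{equation}\label{sup}
\E\sup_{t\le T}y(t)^2\le32\,\E m(T)^2+\lambda^{-1}\E\int_0^Tf_n^2\,ds .
\end{equation}

Since $A$ is absolutely continuous,
\[
y(t)^2=m(t)^2+2\int_0^t\big(m(t)+A(s)\big)A'(s)\,ds .
\]
Here $A'=f_n-\lambda y$ is square integrable on $\Omega\times[0,T]$ by
\eqref{sup}, and $A'(s)$ is $\cF_s$-measurable for a.e.\ $s$. After taking
expectations we may therefore replace $m(t)$ by $m(s)$ in the integral.
Hence $\varphi(t):=\E y(t)^2$ is absolutely continuous, and a.e.
\[
\varphi'=q+2\,\E\big[y(f_n-\lambda y)\big]
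\le q+\lambda^{-1}\E f_n^2-\lambda\varphi .
\]
Multiply by $e^{-Nt}$, integrate by parts, and drop the term
$e^{-NT}\varphi(T)\ge0$. As $\lambda+N=N(w_n+1)$, the result is
\begin{equation}\label{energy}
N(w_n+1)\int_0^Te^{-Nt}\varphi\,dt
\le\E(u_0,e_n)^2+\int_0^Te^{-Nt}\Big(\frac{\E f_n^2}{Nw_n}+q\Big)dt .
\end{equation}

{\bf Step 2: summation.} Let $y_n$ be the process found in Step 1. The right
sides of \eqref{sup} are summable in $n$, so
$\sum_n\sup_{t\le T}y_n(t)^2<\infty$ a.s. Thus $u:=\sum_ny_ne_n$ converges in
$L^2$ uniformly in $t$ a.s., and $u$ is c\`adl\`ag in $L^2$ with $u(0)=u_0$.
Each $y_n$ equals the predictable process $y_n(\cdot-)$ almost everywhere.
Summing \eqref{energy} now shows that the series also converges in
$\bH^1(T)$ and that \eqref{modelest} holds. Finally, \eqref{scalar} is the
weak form of \eqref{modeleq} for $\phi=e_n$, and the $e_n$ have dense span
in $H^1$. \qed

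For $v,\phi\in H^1$ set $\Lambda^kv=\sigma^{ik}v_{x^i}+\mu^kv$ and
\[
(Lv,\phi)=-(a^{ij}v_{x^j}+\bar b^iv,\phi_{x^i})+(b^iv_{x^i}+cv,\phi).
\]
Equation \eqref{eq} means that $\bD u=Lu+f$ and $\bS u=\Lambda u+g$.

\begin{lemma}\label{coef}
Under Assumption \ref{A} there is $C=C(\delta,K)>0$ such that, for all
$\omega,t$ and $v\in H^1$,
\begin{equation}\label{coer}
|Lv|_{-1}+\|\Lambda v\|_\rho\le C|v|_1,\qquad
2(Lv,v)+\|\Lambda v\|_\rho^2\le-\delta|v|_1^2+C|v|_0^2 .
\end{equation}
\end{lemma}

\pf The first bound follows from the boundedness of the coefficients and the
equivalence of norms. The left side of the second is the integral over
$\bR^d$ of
\[
-2(a^{ij}-\alpha^{ij})v_{x^i}v_{x^j}+2\eta^iv_{x^i}v+\zeta v^2,
\]
where $\eta^i=b^i-\bar b^i+\sum_k\rho_k\sigma^{ik}\mu^k$ and
$\zeta=2c+\sum_k\rho_k|\mu^k|^2$ are bounded. This expression is at most
$-\delta(|Dv|^2+v^2)+(\delta+\delta^{-1}|\eta|^2+\zeta)v^2$. Now use
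$|v|_1\le\|v\|_{H^1}$. \qed

Together with Assumption \ref{A}(ii), the lemma shows that $L$ and $\Lambda$
map $\bH^1(T)$ boundedly into $\bH^{-1}(T)$ and $\bL(T,\ell^2)$. We can now
prove the theorem of Chen and Kim.

\begin{thm}\label{main}
Let Assumption \ref{A} hold, and let $f\in\bH^{-1}(T)$, $g\in\bL(T,\ell^2)$
and $u_0\in U_2$. Then exactly one $u\in\cH^1(T)$, up to
indistinguishability, solves \eqref{eq} with $u(0)=u_0$. It satisfies
\begin{equation}\label{mainest}
\|u\|_{\cH^1(T)}\le C_0e^{C_0T}
\big(\|f\|_{\bH^{-1}(T)}+\|g\|_{\bL(T,\ell^2)}+\|u_0\|_{U_2}\big),
\end{equation}
where $C_0=C_0(\delta,K)$.
\end{thm}

\pf With $C$ from Lemma \ref{coef}, put
\[
N=1+2C+2C^2/\delta,\qquad
\theta=\max\{1-\delta/(2N),\,1/2\}^{1/2}<1 .
\]
For $v\in\bH^1(T)$, let $\cR v\in\cH^1(T)$ be the solution, given by Lemma
\ref{model}, of
\[
du=(NJv+Lv+f-NJu)\,dt+(\Lambda^kv+g^k)\,dZ^k_t,\qquad u(0)=u_0 .
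\]
If $\cR v=v$ in $\bH^1(T)$, then $\cR v$ solves \eqref{eq}. Conversely, a
solution $u$ of \eqref{eq} with $u(0)=u_0$ is indistinguishable from
$\cR u$, by the uniqueness in Lemma \ref{model}. So it suffices to find a
unique fixed point of $\cR$ in $\bH^1(T)$ and to estimate it.

Let $v,\bar v\in\bH^1(T)$ and $z=v-\bar v$. Then $\cR v-\cR\bar v$ solves
\eqref{modeleq} with initial value $0$ and free terms $NJz+Lz$ and
$\Lambda z$. By \eqref{modelest}, \eqref{square} and \eqref{coer}, in this
order,
\begin{align}
[\cR v-\cR\bar v]_N^2
&\le\E\int_0^Te^{-Nt}\Big(\frac{|NJz+Lz|_{-1}^2}{N^2}
+\frac{\|\Lambda z\|_\rho^2}{N}\Big)dt\notag\\
&=\E\int_0^Te^{-Nt}\Big(|z|_1^2+\frac{2(Lz,z)+\|\Lambda z\|_\rho^2}{N}
+\frac{|Lz|_{-1}^2}{N^2}\Big)dt\label{contr}\\
&\le\E\int_0^Te^{-Nt}\Big(\Big(1-\frac\delta N+\frac{C^2}{N^2}\Big)|z|_1^2
+\frac CN|z|_0^2\Big)dt\ \le\ \theta^2[z]_N^2 .\notag
\end{align}
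The last step uses $C^2/N\le\delta/2$ and $C/N\le1/2$. By Banach's fixed
point theorem, $\cR$ has exactly one fixed point $u$.

Moreover $[u]_N\le[\cR u-\cR0]_N+[\cR0]_N\le\theta[u]_N+[\cR0]_N$. Applying
\eqref{modelest} to $\cR0$, we obtain
\[
\|u\|_{\bH^1(T)}\le e^{NT/2}[u]_N\le\frac{e^{NT/2}}{1-\theta}
\big(\sqrt2\,\|f\|_{\bH^{-1}(T)}+\|g\|_{\bL(T,\ell^2)}+\|u_0\|_{U_2}\big).
\]
Since $\bD u=Lu+f$ and $\bS u=\Lambda u+g$, the first bound in \eqref{coer}
gives \eqref{mainest}. \qed

\begin{remark}\label{dim}\rm
The statement in \cite{CK} lists only $\delta$ and $K$ as arguments of the
constant. It must be read with $d$ fixed, as ours is, because the
coefficients are bounded entry by entry. Indeed, let $(a^{ij})$ be the
identity, $\bar b^i=-b^i=2\tanh x^i$, and let the other coefficients and
$f,g$ vanish. Then $\delta=1$ and $K=5$ work in every dimension, while
$u=e^{td}\prod_i(\cosh x^i)^{-1}$ solves \eqref{eq}.
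\end{remark}

\section{Some extensions}\label{s3}

The linearity of $L$ and $\Lambda$ was not essential. Consider
\begin{equation}\label{nl}
du=F(u)\,dt+G^k(u)\,dZ^k_t,\qquad u(0)=u_0,
\end{equation}
with the same noise and with maps $F:\bH^1(T)\to\bH^{-1}(T)$ and
$G:\bH^1(T)\to\bL(T,\ell^2)$.

\begin{assumption}\label{B}
There are $\delta_1,C_1>0$ such that, for all $v,\bar v\in\bH^1(T)$ and
$t\le T$, the differences $z=v-\bar v$, $p=F(v)-F(\bar v)$ and
$h=G(v)-G(\bar v)$ satisfy $\|p\|_{\bH^{-1}(t)}\le C_1\|z\|_{\bH^1(t)}$ and
\[
2\,\E\int_0^t(p,z)\,ds+\|h\|^2_{\bL(t,\ell^2)}
\le-\delta_1\|z\|^2_{\bH^1(t)}+C_1\|z\|^2_{\bL(t)} .
\]
\end{assumption}

\begin{thm}\label{nlthm}
Under Assumptions \ref{A}(i) and \ref{B}, equation \eqref{nl} has a unique
solution $u\in\cH^1(T)$ for each $u_0\in U_2$. It satisfies \eqref{mainest}
with $f=F(0)$, $g=G(0)$ and $C_0=C_0(\delta_1,C_1)$.
\end{thm}

\pf Put $\delta=\delta_1$ and $C=2C_1$, and define $N$, $\theta$ and $\cR$
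as before, with $F(v)$ and $G(v)$ in place of $Lv+f$ and $\Lambda v+g$. By
the equivalence of norms, the inequalities
\[
|p|_{-1}^2\le C^2|z|_1^2,\qquad
2(p,z)+\|h\|_\rho^2\le-\delta|z|_1^2+C|z|_0^2
\]
hold after applying $\E\int_0^t\cdot\,ds$ to both sides, for every $t\le T$.
Since $e^{-Ns}=e^{-NT}+\int_s^TNe^{-Nt}dt$, Fubini's theorem shows that they
also hold after applying $\E\int_0^Te^{-Ns}\cdot\,ds$. Therefore
\eqref{contr} is valid with $p,h$ in place of $Lz,\Lambda z$. The rest of
the proof is unchanged, because Assumption \ref{B} also gives
$\|h\|^2_{\bL(T,\ell^2)}\le3C_1\|z\|^2_{\bH^1(T)}$. \qed

\begin{example}\rm
Let Assumption \ref{A} hold and take $F(v)=Lv+f(v)$, $G(v)=\Lambda v+g(v)$.
Suppose that for every $\varepsilon>0$ there is $K_\varepsilon$ such that,
for all $v,\bar v$ and $t\le T$,
\[
Q:=\|f(v)-f(\bar v)\|^2_{\bH^{-1}(t)}+\|g(v)-g(\bar v)\|^2_{\bL(t,\ell^2)}
\le\varepsilon\|z\|^2_{\bH^1(t)}+K_\varepsilon\|z\|^2_{\bL(t)} .
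\]
The first condition of Assumption \ref{B} is clear. In the second, $L$ and
$\Lambda$ contribute at most
$-\frac\delta2\|z\|^2_{\bH^1(t)}+C\|z\|^2_{\bL(t)}$ by \eqref{coer}. The
remaining terms contribute at most $\frac\delta4\|z\|^2_{\bH^1(t)}+C'Q$ by
Young's inequality, where $C'=C'(\delta,K)$. Taking
$\varepsilon=\delta/(8C')$ gives Assumption \ref{B} with
$\delta_1=\delta/8$. Thus Theorem \ref{nlthm} covers the nonlinear equations
of \cite[Theorem 3.2]{CK}.
\end{example}

\end{document}
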